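\documentclass[a4paper]{article}
\usepackage{amssymb,mathtools,amsthm,tikz-cd}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma2}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definition2}[lemma2]{Definition}
\newcommand*{\Z}{\mathbf Z}
\newcommand*{\barN}{\overline{\mathbf N}}
\newcommand*{\lamp}{\mathcal L_k}
\newcommand*{\Sw}[2]{\vec{\mathcal S}_{k,#1,#2}}
\newcommand*{\Br}[1]{\vec{\mathcal B}_{k,#1}}
\newcommand*{\Cay}{\vec{\mathrm{Cay}}(\mathcal L_k,X_k)}

\title{Lamplighter groups, fixed points\\ and the limit of spider-web graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grigorchuk, Leemann and Nagnibeda proved that the de Bruijn graphs, and more generally the spider-web graphs $\mathcal S_{k,N,M}$, converge in the sense of Benjamini and Schramm to a Cayley graph of the lamplighter group $\lamp=\Z/k\Z\wr\Z$.
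We give a short, self-contained proof.
The group acts by affine maps on polynomials modulo $t^N-1$, and the theorem follows from the fact that a given non-trivial element has a bounded number of fixed points as $N$ grows.
The convergence obtained is uniform in $M$.
As a complement, we determine its rate for de Bruijn graphs up to a factor of $8$.
\end{abstract}

\section{Introduction}

A large finite network is often best understood through the infinite graph that one sees from a typical vertex.
When the network comes from a group action, finding this graph is a question about fixed points.
The purpose of this note is to show that, for spider-web graphs, the question can be answered in a few lines.

These graphs go back to the work of Ikeno on switching networks \cite{Ik}.
They depend on an alphabet size $k$, a word length $N$ and a number of slices $M$, and for $M=1$ they are the de Bruijn graphs.
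Motivated by spectral computations of Balram and Dhar \cite{BD}, Grigorchuk, Leemann and Nagnibeda \cite[Theorem~4.4.2 and Corollary~4.4.2]{GLN} identified their limit with a Cayley graph of the lamplighter group $\lamp$.
This Cayley graph is known to be the Diestel-Leader graph $\mathrm{DL}(k,k)$, see \cite{Wo}.

The proof in \cite{GLN} has three stages.
A study of tensor products of graphs reduces the problem to $M=1$.
An induction on line graphs then identifies de Bruijn graphs with the graphs of an action of $\lamp$ on a rooted tree.
Finally, an analysis of equations in formal power series shows that all but countably many boundary points of the tree have trivial stabilizer.

We dispense with all three stages.
The elements of $\lamp$ are the affine maps $F\mapsto t^mF+P$ of the ring of Laurent polynomials over $\Z/k\Z$.
Modulo $t^N-1$, the generators $F\mapsto tF+a$ draw the de Bruijn graph.
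A non-zero translation has no fixed point once $N$ is large, and a map with $m\neq0$ has at most $k^{|m|}$.
Hence all but boundedly many vertices have the same ball of a given radius as the Cayley graph.
Keeping track of $m$ modulo $M$ produces the spider-web graph, and a vertex of it can be fixed only if its polynomial is.
So one count treats all $M$ together.

The ingredients have a history.
Annexstein, Baumslag and Rosenberg \cite{ABR} described de Bruijn graphs as coset graphs of finite wreath products.
Up to conventions, our action appears in \cite[proof of Theorem~6.1.2]{GLN}, where it is used to describe subgroups after convergence has been proved.
Affine formulas for the lamplighter group, on power series, are found in \cite{GNS,GLN}.
Having few fixed points is Farber's condition \cite{Fa}, whose link with local convergence is standard, and periodicity is used to count short cycles of Rauzy graphs in \cite{LNSV}.
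Our contribution is to count the fixed points on the finite ring itself and to read the whole theorem from this count.

The closest earlier work is that of Kaimanovich \cite{Ka}, who develops the description of de Bruijn graphs by circular words.
He remarks in his introduction that comparing circular words with bi-infinite ones gives a direct approach to the theorem.
We use circular words too, in the form of polynomials, but need neither this comparison nor a measure on infinite words.
A more direct proof is also announced in \cite{GLN}, and Leemann's thesis \cite{Le} extends the theorem to subshifts of finite type in terms of horocyclic products of trees (see the account in \cite{LNSV}).
We have not been able to consult that argument, and so make no detailed comparison with it.

Section~\ref{secDef} fixes the terminology and proves the standard lemma relating balls to stabilizers.
Section~\ref{secMain} contains the proof of the main result, Theorem~\ref{thmMain}; it relies on no outside result.
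Section~\ref{secFurther} is not needed for that proof.
It gives the sharp rate of convergence and recovers the description of de Bruijn graphs by the action on the rooted tree.

\section{Definitions and preliminaries}\label{secDef}

Graphs are oriented unless stated otherwise, and may have loops and multiple edges.
Distances and connectedness refer to the underlying non-oriented graph.
The \emph{$r$-ball} around a vertex $v$ is the subgraph induced on the vertices at distance at most $r$ from $v$, with root $v$.
Isomorphisms of balls preserve the root and the orientation.
Two connected rooted graphs are close if their $r$-balls are isomorphic for a large $r$.

\begin{definition2}[\cite{BS}]
A finite connected graph with a uniformly chosen root defines a probability measure on the space of isomorphism classes of rooted graphs.
A connected vertex-transitive graph, finite or not, defines a Dirac measure.
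\emph{Benjamini-Schramm convergence} is the weak convergence of these measures.
\end{definition2}

Weak convergence to a Dirac measure is convergence in probability.
Thus $\Gamma_j$ converges to a vertex-transitive graph $\Gamma$ if and only if, for every $r$, the $r$-ball around the random root of $\Gamma_j$ is isomorphic to the $r$-ball of $\Gamma$ with probability tending to $1$.

Let $G$ be a group with a finite generating set $X$, acting on the right on a set $V$.
The \emph{graph of the action} has vertex set $V$ and, for each pair $(v,x)\in V\times X$, an edge from $v$ to $v.x$.
The \emph{Cayley graph} is the graph of the action of $G$ on itself by right multiplication.
We write $B_r$ for the finite set of products of at most $r$ elements of $X\cup X^{-1}$.

\begin{lemma2}\label{lemBall}
Let $G$ act on $V$ and on $W$.
If $v\in V$ and $w\in W$ are fixed by the same elements of $B_{2r+1}$, then their $r$-balls in the graphs of the two actions are isomorphic.
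\end{lemma2}

\begin{proof}
The two balls have vertex sets $v.B_r$ and $w.B_r$.
For $g\in B_{r+1}$ and $h\in B_r$ we have $gh^{-1}\in B_{2r+1}$, so
\[
v.g=v.h\iff w.g=w.h .
\]
Taking $g\in B_r$ shows that $v.g\mapsto w.g$ is a well-defined bijection between the vertex sets.
Taking $g=g'x$, with $g'\in B_r$ and $x\in X$, shows that the edge $(v.g',x)$ ends at $v.h$ exactly when the edge $(w.g',x)$ ends at $w.h$.
\end{proof}

\section{Spider-web graphs and lamplighter groups}\label{secMain}

Throughout, $k\geq2$ is an integer, not necessarily prime.
We put $\barN=\{1,2,\dots,\infty\}$.
For $M=\infty$, the group $\Z/M\Z$ is $\Z$ and congruence modulo $M$ is equality.

\subsection{Spider-web graphs}

\begin{definition}
For $N\geq0$ and $M\in\barN$, the \emph{spider-web graph} $\Sw NM$ has vertex set $(\Z/k\Z)^N\times\Z/M\Z$.
Each vertex has one outgoing edge
\[
(x_1\dots x_N,\,i)\longrightarrow(x_2\dots x_Ny,\,i+1)
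\]
for every $y\in\Z/k\Z$; for $N=0$ these are $k$ parallel edges from $i$ to $i+1$.
The $k^N$ vertices with a given $i$ form a \emph{slice}.
The \emph{de Bruijn graph} is $\Br N=\Sw N1$.
\end{definition}

\subsection{The group $\lamp$ and its action on polynomials}

Let $R=(\Z/k\Z)[t,t^{-1}]$.
Its additive group is $\bigoplus_\Z\Z/k\Z$, and multiplication by $t$ is the shift.
So the \emph{lamplighter group} $\lamp=\Z/k\Z\wr\Z$ is the set $\Z\times R$ with the product
\[
(m,P)(m',P')=(m+m',\;t^{m'}P+P').
\]
This is the rule for composing the maps $F\mapsto t^mF+P$ from left to right.
The standard generators are $b=(1,0)$ and $c=(0,1)$.
As in \cite{GLN}, we use the generating set
\[
X_k=\{\bar c_a\mid a\in\Z/k\Z\},\qquad \bar c_a=bc^a=(1,a),
\]
and we denote the Cayley graph by $\Cay$.
Note that $|m|\leq n$ whenever $(m,P)\in B_n$.

Put $R_N=R/(t^N-1)$ for $N\geq1$, and let $R_0$ be the zero ring.
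Then $\lamp$ acts on $R_N\times\Z/M\Z$ by
\[
(F,i).(m,P)=(t^mF+P,\;i+m).
\]
The action is transitive, because $(m,P)$ sends $(0,0)$ to $(P,m)$.

\begin{proposition}\label{propGraph}
The graph of this action with respect to $X_k$ is isomorphic to $\Sw NM$.
\end{proposition}

\begin{proof}
This is clear for $N=0$.
For $N\geq1$, identify the word $x_1\dots x_N$ with $F=x_1t^{N-1}+\dots+x_N\in R_N$.
Since $t^N=1$, the element $tF+a$ is the word $x_2\dots x_N(x_1+a)$.
Its last letter takes each value once as $a$ runs over $\Z/k\Z$.
\end{proof}

\begin{lemma}\label{lemFix}
Let $(m,P)$ be a non-trivial element of $\lamp$.
For all large $N$, the equation $t^mF+P=F$ has at most $k^{|m|}$ solutions $F\in R_N$.
\end{lemma}

\begin{proof}
If $m=0$, then $P\neq0$.
For large $N$ the exponents occurring in $P$ are distinct modulo $N$, so $P\neq0$ in $R_N$ and there is no solution.

If $m\neq0$, the difference $D$ of two solutions satisfies $t^mD=D$.
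The cyclic sequence of coefficients of $D$ then has period $|m|$, which leaves at most $k^{|m|}$ possibilities for $D$.
\end{proof}

\subsection{Convergence to the Cayley graph}

\begin{theorem}[Grigorchuk, Leemann, Nagnibeda]\label{thmMain}
Let $k\geq2$.
In the sense of Benjamini-Schramm convergence of unlabeled oriented graphs, the following hold.
\begin{enumerate}
\item For every $N\geq0$, the graph $\Sw N\infty$ is vertex-transitive, and $\Sw NM$ converges to it as $M\to\infty$.
\item As $N\to\infty$, the graphs $\Sw NM$ converge to $\Cay$, uniformly in $M\in\barN$.
\end{enumerate}
In particular, the de Bruijn graphs $\Br N$ converge to $\Cay$, and the following diagram of limits commutes.
\[
\begin{tikzcd}[column sep=huge,row sep=large]
\Sw NM \arrow[r,"N\to\infty"] \arrow[d,"M\to\infty"'] \arrow[dr,"{N,M\to\infty}" description] & \Cay \arrow[d,equal]\\
\Sw N\infty \arrow[r,"N\to\infty"'] & \Cay
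\end{tikzcd}
\]
\end{theorem}

\begin{proof}
Fix $r$ and put $n=2r+1$.
We view $\Sw NM$ as the graph of the action, by Proposition~\ref{propGraph}.
The element $(m,P)$ fixes the vertex $(F,i)$ if and only if
\begin{equation}\label{eqStab}
m\equiv0\pmod M\qquad\text{and}\qquad t^mF+P=F\ \text{ in }R_N.\tag{$\ast$}
\end{equation}

1. For $M=\infty$, condition \eqref{eqStab} says that $m=0$ and that $P=0$ in $R_N$.
Any two vertices $v$ and $w$ therefore have the same stabilizer, and $v.g\mapsto w.g$ is an automorphism sending $v$ to $w$.
For finite $M>n$ and $(m,P)\in B_n$, condition \eqref{eqStab} says the same thing, because $|m|\leq n$.
By Lemma~\ref{lemBall}, every $r$-ball of $\Sw NM$ is then isomorphic to the $r$-ball of $\Sw N\infty$.

2. Call $F\in R_N$ \emph{exceptional} if $t^mF+P=F$ for some non-trivial $(m,P)\in B_n$.
By Lemma~\ref{lemFix}, for large $N$ there are at most $|B_n|\,k^n$ exceptional elements.
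If $F$ is not exceptional, then, whatever $M$ and $i$, the identity is the only element of $B_n$ that fixes $(F,i)$.
The same holds for the vertices of $\Cay$, so by Lemma~\ref{lemBall} the $r$-ball around $(F,i)$ is isomorphic to that of $\Cay$.
In every slice, the proportion of vertices for which this fails is thus at most $|B_n|\,k^{n-N}$.
This tends to $0$ as $N\to\infty$ and does not depend on $M$.
\end{proof}

An isomorphism of oriented balls is also an isomorphism of the underlying non-oriented balls.
This gives the non-oriented statement at once.

\begin{corollary}
Theorem~\ref{thmMain} holds for the underlying non-oriented graphs $\mathcal B_{k,N}$, $\mathcal S_{k,N,M}$ and $\mathrm{Cay}(\lamp,X_k)$.
\end{corollary}

\section{Further results}\label{secFurther}

\subsection{The rate of convergence}

Call a vertex \emph{$r$-bad} if its $r$-ball is not isomorphic to that of $\Cay$.

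\begin{proposition}
Let $n=2r+1\leq N$.
For every $M\in\barN$, each slice of $\Sw NM$ has at most $8k^n$ vertices that are $r$-bad.
The de Bruijn graph $\Br N$ has at least $k^n$ such vertices.
\end{proposition}

\begin{proof}
For the upper bound we count the exceptional $F$.
Suppose that $F$ is fixed by a non-trivial $g=(m,t^mQ)\in B_n$, so that $F+Q=t^{-m}F$ in $R_N$.
Replacing $g$ by its inverse if necessary, we may assume that $m\geq0$.

Write $g$ as a product of at most $n$ elements of $X_k\cup X_k^{-1}$.
The first coordinates of the partial products form a walk from $0$ to $m$ in $\Z$.
Let $[-u,m+v]$ be its range, so that $m+2u+2v\leq n$.
A step between $j-1$ and $j$ changes only the coefficient of $t^{-j}$ in $Q$.
Hence $Q$ involves only the powers $t^{-j}$ with $-u<j\leq m+v$.
These $\ell=m+u+v\leq N$ exponents are distinct modulo $N$, so $m=0$ would force $Q=0$ and $g=1$.
Thus $m>0$.

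Let $F_j$, for $j$ modulo $N$, be the coefficient of $t^{-j}$ in $F$.
For $m+v<j\leq N-u$ the equation gives $F_j=F_{j-m}$.
So, given $(m,u,v)$, the element $F$ is determined by the $\ell$ coefficients $F_j$ with $-u<j\leq m+v$.
Since $\ell\leq n-u-v$, the number of exceptional $F$ is at most
\[
\sum_{u,v\geq0}\ \sum_{\ell\leq n-u-v}k^{\ell}\leq\frac{k^n}{(1-1/k)^3}\leq8k^n .
\]

For the lower bound, each of the $k^n$ words of length $N$ with period $n$ lies on a closed oriented path of length $n$ in $\Br N$.
This path is contained in the $r$-ball around the word.
The graph $\Cay$ has no closed oriented path, because $m$ increases along every edge.
\end{proof}

If $2r+1>N$, every vertex of $\Br N$ is $r$-bad, since rotating a word gives a closed oriented path of length $N$.
Consequently, for any sequence of radii $r_N$, the proportion of $r_N$-bad vertices of $\Br N$ tends to $0$ if and only if $N-2r_N\to\infty$.

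\subsection{Other moduli and the rooted tree}

The modulus $t^N-1$ is only the most convenient one.
The change of basis below is the classical passage between the two forms of a linear feedback shift register.

\begin{proposition}
Let $N\geq1$, and let $p=t^N+p_1t^{N-1}+\dots+p_N$ be a polynomial over $\Z/k\Z$ with $p_N$ invertible.
The graph of the action $F.(m,P)=t^mF+P$ of $\lamp$ on $R/(p)$, with respect to $X_k$, is isomorphic to $\Br N$.
\end{proposition}

\begin{proof}
Since $p_N$ is invertible, $R/(p)=(\Z/k\Z)[t]/(p)$.
Put $e_0=1$ and $e_{j+1}=te_j+p_{j+1}$.
Then $e_0,\dots,e_{N-1}$ is a basis of $R/(p)$, and $e_N=p=0$.
Identify $x_1\dots x_N$ with $F=\sum_jx_je_{N-j}$.
Then $tF+a$ is the word $x_2\dots x_Ny$ with $y=a-\sum_jx_jp_{N+1-j}$, and $y$ takes each value once as $a$ varies.
\end{proof}

Take $p=(t-1)^N$ and write the elements of $R/(p)$ as $\sum_jz_j(t-1)^{j-1}$.
In these coordinates $\bar c_a$ acts by
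\[
z_1z_2\dots z_N\longmapsto(z_1+a)(z_2+z_1)\dots(z_N+z_{N-1}).
\]
This is the action on the $N$th level of the rooted tree considered in \cite{GLN}, so we also recover \cite[Theorem~4.4.1]{GLN}.

\begin{thebibliography}{99}

\bibitem{ABR} F. Annexstein, M. Baumslag and A. L. Rosenberg, Group action graphs and parallel architectures, \emph{SIAM J. Comput.} 19 (1990), 544--569.

\bibitem{BD} A. C. Balram and D. Dhar, Non-perturbative corrections to mean-field critical behavior: the spherical model on a spider-web graph, \emph{J. Phys. A} 45 (2012), 125006.

\bibitem{BS} I. Benjamini and O. Schramm, Recurrence of distributional limits of finite planar graphs, \emph{Electron. J. Probab.} 6 (2001), no.~23.

\bibitem{Fa} M. Farber, Geometry of growth: approximation theorems for $L^2$ invariants, \emph{Math. Ann.} 311 (1998), 335--375.

\bibitem{GLN} R. Grigorchuk, P.-H. Leemann and T. Nagnibeda, Lamplighter groups, de Bruijn graphs, spider-web graphs and their spectra, \emph{J. Phys. A} 49 (2016), 205004. Statement numbers refer to arXiv:1502.06722.

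\bibitem{GNS} R. Grigorchuk, V. Nekrashevich and V. Sushchanskii, Automata, dynamical systems, and groups, \emph{Proc. Steklov Inst. Math.} 231 (2000), 128--203.

\bibitem{Ik} N. Ikeno, A limit on crosspoint number, \emph{IRE Trans. Inform. Theory} 5 (1959), 187--196.

\bibitem{Ka} V. A. Kaimanovich, Circular slider graphs: de Bruijn, Kautz, Rauzy, lamplighters and spiders, arXiv:1812.01546.

\bibitem{Le} P.-H. Leemann, \emph{On subgroups and Schreier graphs of finitely generated groups}, PhD thesis, Universit\'e de Gen\`eve, 2016.

\bibitem{LNSV} P.-H. Leemann, T. Nagnibeda, A. Skripchenko and G. Veprev, Limits of Rauzy graphs of languages with subexponential complexity, arXiv:2402.15877.

\bibitem{Wo} W. Woess, Lamplighters, Diestel-Leader graphs, random walks, and harmonic functions, \emph{Combin. Probab. Comput.} 14 (2005), 415--433.

\end{thebibliography}
\end{document}
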